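\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\FF}{{\mathbf F}}
\newcommand{\tc}{{\mathbf{TC}}}
\newcommand{\cat}{{\rm cat}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tC}{\widetilde C}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Two-dimensional workspaces]{Topological Robotics: Two-Dimensional Workspaces\\ and the Cost of Avoiding Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C_n(X)$ be the configuration space of $n$ distinct labelled particles in $X$. Its topological complexity is about $2n$ when $X$ is a Euclidean space, and stays bounded when $X$ is a graph. We consider finite $2$-complexes $X$ without local cut points. We characterize those for which $\tc(C_n(X))$ is bounded, and show that it grows linearly for all the others. If $X$ is simply connected, then $\tc(C_n(X))=2n/m+O(1)$, where $m$ is determined by the cohomology of the tensor powers of the local homology sheaf. The slopes $2$, $1$, $2/3$ and $0$ all occur. We also compute the slope of every such complex in $\R^3$; it equals $1$, $3/2$ or $2$.
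\end{abstract}
\maketitle

\section{Introduction}

Suppose that $n$ labelled robots share a space $X$ and must never meet. The number of continuous rules needed to plan their motion is the topological complexity $\tc(C_n(X))$ of the configuration space. How does this number grow with $n$, and which property of $X$ controls the growth?

Farber and Yuzvinsky \cite{FY} proved that $\tc(C_n(\R^2))=2n-2$ and $\tc(C_n(\R^3))=2n-1$. Their conjecture on even dimensions was proved by Farber and Grant \cite{FG}. Cohen and Farber \cite{CF} treated orientable surfaces, where the answer is again $2n+O(1)$. For a graph the answer is eventually independent of $n$; see Farber \cite{F3} and Knudsen \cite{K1}. The contrast is pointed out in the survey \cite{F4}.

A system of floors and ramps is two-dimensional like the plane, but it branches like a graph. The braid groups of such spaces were studied by An and Park \cite{AP}, and the cohomology of their configuration spaces by Tosteson \cite{T}. We know of no earlier determination of the growth of $\tc(C_n(X))$ for a branched $2$-complex. It turns out that the complexity per robot can be a fraction, and that it can be zero.

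By a {\it workspace} we mean a finite connected simplicial complex of dimension $2$ without local cut points; that is, all vertex links are connected. It is {\it branched} if some edge lies in at least three triangles. Otherwise it is a surface. The principal results are the following.

\begin{theorem}\label{general1}
For every simply connected workspace $X$ there is $m\in\{1,2,\dots,\infty\}$ such that
$$\tc(C_n(X))=\frac{2n}{m}+O(1).$$
The values $m=1,2,3,\infty$ all occur.
\end{theorem}

\begin{theorem}\label{general2}
Let a workspace $X$ be a polyhedron in $\R^3$. Then
$$\tc(C_n(X))=O(1)+\begin{cases}
n&\text{if $X$ is branched and }\pi_1(X)=1,\\
3n/2&\text{if $X$ is branched and }\pi_1(X)\cong\Z,\\
2n&\text{otherwise.}
\end{cases}$$
\end{theorem}

The number $m$ equals $1$ for surfaces. For branched $X$ it is defined in \S\ref{results} by explicit cochain complexes. There we also characterize the workspaces, with arbitrary fundamental group, for which $\tc(C_n(X))$ is bounded. For example, the $2$-skeleta of the simplices of dimensions $3$, $4$ and $5$ have slopes $2$, $1$ and $0$. On the last one, $13$ rules suffice for any number of robots. The projective plane with a disc glued along a line has slope $2/3$.

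\section{The motion planning problem}\label{problem}

We collect the facts that we need from \cite{F1,F2}. Let $F$ be a connected polyhedron. The {\it topological complexity} $\tc(F)$ is the least number of open sets covering $F\times F$ on each of which the two projections to $F$ are homotopic. Such a homotopy is a local rule for moving between two configurations. See \cite{F2} for the relation to the instabilities of motion planners. As in \cite{FY}, neither $\tc$ nor the Lusternik--Schnirelmann category $\cat$ is reduced. Both are homotopy invariants, and
\begin{equation}\label{basic}
\tc(F)\le 2\,\cat(F)-1\le 2\dim F+1.
\end{equation}
We use the cohomological lower bound in the following form.

\begin{lemma}\label{cup}
Let $f_1,f_2:Z\to F$ be maps from a polyhedron, and let $u_1,\dots,u_r$ be cohomology classes of $Z$ over a field, with nonzero product. Suppose that all $u_i$ vanish on every connected open set on which $f_1\simeq f_2$. Then $\tc(F)>r$.
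\end{lemma}

Indeed, otherwise $Z$ is covered by $r$ open sets with $u_i$ vanishing on the $i$-th set, and the product is zero. The lemma applies in particular to $Z=F\times F$ and the {\it zero-divisors} $\bar u=u\otimes1-1\otimes u$.

\section{Branched complexes as workspaces: the main results}\label{results}

Let $X$ be a workspace with $V$ vertices, fundamental group $\pi$ and universal cover $\tX$. Let $X^\circ$ be the complement of the vertices, and let $\tX^\circ$ be its preimage in $\tX$. Both are connected and have the homotopy type of graphs.

For a simplex $\sigma$ of $\tX$ put $\HH_\sigma=H_2(\tX,\tX-x)$, where $x$ is an interior point of $\sigma$. This is the group of integral $2$-chains on the triangles containing $\sigma$ whose boundary vanishes on all edges containing $\sigma$. For $\sigma\subset\tau$, omitting the triangles that do not contain $\tau$ gives a restriction map $\HH_\sigma\to\HH_\tau$. These data form the {\it local homology sheaf} $\HH$. Since the links are connected, the local homology in all other degrees is zero. The groups $H^*_c(\tX;\HH^{\otimes k})$ are the cohomology groups of the complex
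\begin{equation}\label{cochains}
\bigoplus_{v}\HH_v^{\otimes k}\longrightarrow\bigoplus_{e}\HH_e^{\otimes k}\longrightarrow\bigoplus_{f}\HH_f^{\otimes k}.
\end{equation}
Here $v$, $e$, $f$ run through the vertices, edges and triangles of $\tX$, and the maps are restrictions with the usual incidence signs.

\begin{definition}
For a branched workspace, $m(X)$ is the least $k\ge2$ such that $H^1_c(\tX;\HH^{\otimes k})\ne0$. If there is no such $k$, then $m(X)=\infty$.
\end{definition}

This number does not depend on the triangulation. We write $m=m(X)$ and put $1/\infty=0$. Constants in $O(1)$ depend only on $X$.

\begin{theorem}\label{upper}
Let $X$ be branched and $\pi\cong\Z^\rho$, where $\rho\in\{0,1\}$. Then
$$\tc(C_n(X))\le\Big(\rho+\frac{2-\rho}{m}\Big)n+O(1).$$
If $\rho=0$ and $m=\infty$, then $\tc(C_n(X))\le2V+1$ for all $n$.
\end{theorem}

\begin{theorem}\label{lower}
Let $X$ be branched and $\pi\cong\Z^\rho$, where $\rho\in\{0,1\}$. Then
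$$\tc(C_n(X))\ge\Big(\rho+\frac{2-\rho}{m}\Big)n-O(1).$$
\end{theorem}

The next theorem is more elementary.

\begin{theorem}\label{other}
Every workspace satisfies $\tc(C_n(X))\le2n+2V+1$. Moreover:
\begin{enumerate}
\item[(a)] if $X$ is a surface, then $\tc(C_n(X))\ge2n-5$;
\item[(b)] if $X$ is branched and $\pi\ne1$, then $\tc(C_n(X))\ge n+1$;
\item[(c)] if $X$ is branched and there are $a,b\in\pi$ such that $a^i$ is conjugate to $b^j$ only for $i=j=0$, then $\tc(C_n(X))\ge2n+1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dichotomy}
For a workspace $X$, the sequence $\tc(C_n(X))$ is bounded if and only if $X$ is branched and simply connected, and $H^1(X;\HH^{\otimes k})=0$ for all $k\ge2$. In every other case it lies between two positive multiples of $n$. \qed
\end{corollary}

These theorems give the formula of Theorem \ref{general1}. The examples are in \S\ref{examples}, and Theorem \ref{general2} is proved in \S\ref{space}.

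The idea is as follows. At most $V$ particles can occupy vertices, so linear growth must come from motions inside $X^\circ$. For simply connected $X$, the number $m$ is the least size of a group of particles that has a cycle in $X^\circ$ which stays essential in $X$. About $n/m$ such groups can move at once.

\section{Proof of Theorem \ref{other}}

For a finite set $S$ of labels, let $C_S\subset X^S$ and $C^\circ_S\subset(X^\circ)^S$ be the configuration spaces of $X$ and $X^\circ$. Let $\tC_S$ and $\tC_S^\circ$ be their preimages in $\tX^S$. For $S=[n]=\{1,\dots,n\}$ we use the subscript $n$. The first lemma is an analogue of \'Swi\c{a}tkowski's bound for graphs \cite{Sw}.

\begin{lemma}\label{dim}
With any local coefficients, the homology and cohomology of $C_n^\circ$ vanish above degree $n$. The space $C_n$ is homotopy equivalent to a finite complex of dimension at most $n+V$.
\end{lemma}

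\begin{proof}
Stratify $C_n$ by prescribing the open simplex $\sigma_i$ that contains each particle $i$. Adding the strata in order of decreasing dimension gives a filtration by open sets. Consider a stratum $\Sigma$ with $n_j$ particles in $j$-simplices. It is a product of configuration spaces of planes, lines and points. Hence it has the homotopy type of a complex of dimension at most $n_2$.

The stratum has a neighbourhood $\Sigma\times N$, where $N$ is the product of the open cones on the links of the $\sigma_i$. This is a cone of dimension $n_1+2n_0$. So the relative groups of this step of the filtration vanish above degree $n_2+n_1+2n_0=n+n_0$. We have $n_0=0$ in $C_n^\circ$, and $n_0\le V$ in $C_n$.

Finally, $C_n$ is connected and semialgebraic, and $n+V\ge3$. By Wall \cite{W}, a finite connected complex whose cohomology with all local coefficients vanishes above degree $d\ge3$ is homotopy equivalent to a finite complex of dimension at most $d$.
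\end{proof}

With (\ref{basic}) this proves the upper bound in Theorem \ref{other}. For the general theory behind part (ii) of the next lemma, see \cite{AP}.

\begin{lemma}\label{fin}
Let $X$ be branched.
\begin{enumerate}
\item[(i)] Any finite family of loops in $X$ can be made pairwise disjoint by free homotopies.
\item[(ii)] The map $\pi_1(C_n)\to\pi^n$ is an isomorphism. Thus $\tC_n$ is simply connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a disc inside each triangle. For every two triangles with a common edge, join their discs by a thin band across this edge, keeping the bands disjoint. We get a connected surface $\Sigma\subset X^\circ$. Since the links are connected, every loop in $X$ can be deformed into $\Sigma$. Some band crosses an edge that lies in a third triangle. A small half-disc in that triangle meets $\Sigma$ exactly in an interior arc $J$ of the band. We call this half-disc the fin.

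(i) Put the loops in general position in $\Sigma$. By an isotopy of $\Sigma$, move the double points to $J$, so that near each of them one of the two branches runs along $J$. Then lift these branches into the fin.

(ii) Subdivide the product cells of $X^n$ into simplices so that $X^n-C_n$ is a subcomplex. It has dimension at most $2n-2$. The link of a $j$-simplex is a join of a sphere and $n$ links of simplices of $X$. As the vertex links of $X$ are connected and the edge links are nonempty, this join is $(2n-j-2)$-connected.

Remove the open simplices of $X^n-C_n$ in order of increasing dimension. By van Kampen's theorem, $\pi_1$ does not change while $j\le2n-3$. For $j=2n-2$ the link is a circle, on which one particle turns around another inside a triangle while the rest stand still. So $\pi_1(C_n)\to\pi^n$ is onto, and these circles normally generate its kernel. To contract such a circle, carry the small pair along $\Sigma$ to $J$, avoiding the other particles. Lift the central particle into the fin, and shrink the orbit of its partner.
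\end{proof}

{\bf Proof of (b).} Let $1\ne a\in\pi$. Disjoint loops $\gamma_1,\dots,\gamma_n$ in the class of $a$ give a map $f_1:(S^1)^n\to C_n$. Let $f_2$ be constant. Let $X_a$ be the covering of $X$ with fundamental group $\langle a\rangle$, and choose a field $\FF$ and a class in $H^1(X_a;\FF)$ that is nonzero on $a$. The map $f_1$ lifts to $X_a^n$, and the lift is surjective on $H^1$. A null-homotopy of $f_1$ over an open set $U$ also lifts. So $H^1((S^1)^n;\FF)$ restricts to zero on $U$, and Lemma \ref{cup} applies. \qed

{\bf Proof of (c).} We follow the idea of \cite{GLO}. Map two tori $(S^1)^n$ to $C_n$ as above, using $a$ and $b$. Let $Z$ be their product, with the two resulting maps $f_1,f_2$. Suppose that $f_1\simeq f_2$ on $U\subset Z$. If a loop in $U$ has class $(i_1,\dots,i_n,j_1,\dots,j_n)$, then each $a^{i_s}$ is conjugate to $b^{j_s}$, so the class is zero. Hence all $2n$ generators of $H^1(Z)$ vanish on $U$. \qed

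{\bf Proof of (a).} The orientable case is known from \cite{FY,CF}; the following argument covers all surfaces. Let $n\ge4$, replace $X$ by its interior, and embed $\tX$ in the Riemann sphere. Choose disjoint discs $D_1,D_2,D_3\subset X$ and put particles $1,2,3$ at their centres. For $s=1,3$, let $Z_s\subset C_n$ be the torus on which the other $n-3$ particles run along distinct concentric circles in $D_s$. The cross-ratios
$$\varphi_j=\frac{(y_j-y_1)(y_3-y_2)}{(y_j-y_2)(y_3-y_1)},\qquad 4\le j\le n,$$
are maps $\tC_n\to{\mathbf C}^*$. They give a basis of $H^1$ of a suitable lift of $Z_1$. They are null-homotopic on every lift of $Z_3$, where $y_j$ stays in a disc missing $y_1$ and $y_2$.

Suppose that the two projections to $C_n$ are homotopic on a connected open set $U\subset Z_1\times Z_3$. Lifting the homotopy, we see that $H^1(Z_1)$ pulls back to zero on $U$. By symmetry, so does $H^1(Z_3)$. Lemma \ref{cup} gives $\tc(C_n)>2(n-3)$. \qed

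\section{Proof of Theorem \ref{upper}}

In this section and the next, $X$ is branched and $\pi\cong\Z^\rho$ with $\rho\le1$.

\subsection*{The arrangement of diagonals}

We use the graph model of Bendersky and Gitler \cite{BG}. For singular spaces, the resulting spectral sequence and its description by local homology are due to Tosteson \cite{T}.

Let $Y$ be either $\tX$ or $\tX^\circ$. Let $D_{ij}\subset Y^S$ be the set where $y_i$ and $y_j$ have the same image in $X$. For a simple graph $G$ with vertex set $S$ and $|G|$ edges, put
$$L_G={\mathcal S}_*(Y^S)\Big/\sum_{ij\in G}{\mathcal S}_*(Y^S-D_{ij}),$$
where ${\mathcal S}_*$ denotes singular chains. Form the sum of all $L_G$, with the degrees in $L_G$ lowered by $|G|$. Its differential is the boundary plus the signed sum of the projections that add an edge. Denote this complex by $M(S)$ if $Y=\tX$, and by $M^\circ(S)$ if $Y=\tX^\circ$.

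A singular simplex occurs in $L_G$ exactly when it meets $D_{ij}$ for all $ij\in G$. These graphs $G$ form an acyclic complex unless the simplex misses every $D_{ij}$. Hence the inclusions of ${\mathcal S}_*(\tC_S)$ in $M(S)$ and of ${\mathcal S}_*(\tC^\circ_S)$ in $M^\circ(S)$ are quasi-isomorphisms. Forgetting particle $i$ extends to a chain map $M(S)\to M(S-i)$. It is the projection on $L_G$ if $i$ is isolated in $G$, and zero otherwise. The same holds for $M^\circ$.

Filter these complexes by the {\it rank} of $G$, which is $|S|$ minus the number of components. The differential does not decrease the rank. The associated graded complex is a sum of pieces $M_\lambda$, where $\lambda$ is the partition of $S$ into the components of $G$.

Let $A_k$ be the chain complex of the pair $(Y^k,Y^k-\bigcap D_{ij})$, with degrees lowered by $k-1$. In particular, $A_1={\mathcal S}_*(Y)$. The complex of connected graphs on $k$ labelled vertices has free homology of rank $(k-1)!$, concentrated at $k-1$ edges \cite{V}. By excision and the Eilenberg--Zilber theorem,
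\begin{equation}\label{piece}
M_\lambda\ \simeq\ \bigotimes_{B\in\lambda}A_{|B|}^{\oplus(|B|-1)!}.
\end{equation}
Next, we have
\begin{equation}\label{duality}
H_q(A_k)\cong\bigoplus_{\pi^k/\pi}H_c^{k+1-q}(Y;\HH^{\otimes k}).
\end{equation}
Indeed, $\bigcap D_{ij}$ is the disjoint union of the translates of the diagonal $Y\subset Y^k$, indexed by the cosets of the diagonal subgroup $\pi\subset\pi^k$. The local homology of $Y^k$ along the diagonal is $\HH^{\otimes k}$, in degree $2k$. So (\ref{duality}) is the usual duality for a space whose local homology lies in one degree \cite[Chapter V]{Br}. Concretely, filter the diagonal by skeleta. An open $j$-simplex $\sigma$ contributes $\HH_\sigma^{\otimes k}$ in degree $2k-j$, and one obtains the complex (\ref{cochains}). For $Y=\tX^\circ$ its first term is absent.

\begin{lemma}\label{H2}
$H^2_c(Y;\HH^{\otimes k})=0$ for $k\ge2$.
\end{lemma}

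\begin{proof}
This group is generated by the groups $\HH_f^{\otimes k}\cong\Z$. If $f,f'$ share an edge $e$ and are suitably oriented, then $f-f'\in\HH_e$. The element $(f-f')^{\otimes k}$ identifies the two generators up to sign. So all generators agree up to sign. If $e$ lies in a third triangle $f''$, then the coboundary of $(f-f')\otimes(f-f'')^{\otimes(k-1)}$ is a generator of $\HH_f^{\otimes k}$.
\end{proof}

Let $\bar A_1$ be the kernel of the augmentation $A_1\to\Z$, and put $\bar A_k=A_k$ for $k\ge2$. The following statements hold for all $k\ge1$, with coefficients in $\Z$ or in a field.
\begin{enumerate}
\item[(H)] For $Y=\tX$, the homology of $\bar A_k$ lies in degrees $k$ and $k+1$. If $k<m$, it lies in degree $k+1$ only.
\item[(H$^\circ$)] For $Y=\tX^\circ$, the homology of $\bar A_k$ lies in degree $k$ only. It maps onto the group $H_k(\bar A_k)$ for $Y=\tX$.
\end{enumerate}
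For $k\ge2$ they follow from (\ref{duality}) and Lemma \ref{H2}. For $k=1$ they hold because $\tX$ is simply connected and $\tX^\circ$ is equivalent to a connected graph.

\subsection*{Forgetting particles}

For $T\subset S$, let $N(S,T)$ be the total fibre of the cube of complexes $U\mapsto M(S-U)$, $U\subset T$. Thus it is the total complex in which $M(S-U)$ has its degrees lowered by $|U|$. Define $N^\circ(S,T)$ in the same way.

The forgetful maps preserve the rank filtration, and they act only on isolated vertices. So $N(S,T)$ and $N^\circ(S,T)$ are again filtered with pieces indexed by the partitions $\lambda$ of $S$. The pieces are given by (\ref{piece}), except that $A_1$ is replaced by $\bar A_1$ for each singleton of $\lambda$ that lies in $T$.

A cube of spaces ${\mathcal X}(U)$, $U\subset S$, is {\it $j$-cartesian} if the map ${\mathcal X}(\emptyset)\to{\rm holim}_{U\ne\emptyset}{\mathcal X}(U)$ is $j$-connected. It is {\it $j$-cocartesian} if ${\rm hocolim}_{U\ne S}{\mathcal X}(U)\to{\mathcal X}(S)$ is $j$-connected. We need the higher Blakers--Massey theorem. Its use for configuration spaces of manifolds is standard in embedding calculus.

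\begin{theorem}\label{BM}{\rm(\cite[Theorem 2.5]{G})}
Suppose that for every nonempty $T\subset S$ the restriction of $\mathcal X$ to the subsets of $T$ is $j(T)$-cocartesian, and that $j(U)\le j(T)$ for $U\subset T$. Then $\mathcal X$ is $j$-cartesian, where $j$ is the minimum of $1-|S|+\sum j(T_\alpha)$ over all partitions $\{T_\alpha\}$ of $S$.
\end{theorem}

\begin{prop}\label{cube}
Let $|S|=s\ge2$. The homotopy fibres of $C_S\to{\rm holim}_{R\subsetneq S}\,C_R$ are $s$-connected if $s<m$, and $(m-1)$-connected if $s\ge m$.
\end{prop}

\begin{proof}
Let $T\subset S$ have $t\ge1$ elements, and consider a piece of $N(S,T)$. By (H), each block $B$ meeting $T$ contributes homology only in degrees $\ge|B|$. The other blocks contribute in nonnegative degrees. So the piece has no homology below degree $t$. Suppose that $t<m$. Then either some block meeting $T$ is not contained in $T$, or all such blocks have size less than $m$. In both cases there is no homology in degree $t$ either.

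Put ${\mathcal X}(U)=\tC_{S-U}$. The total cofibre of its restriction to the subsets of $T$ has the homology of $N(S,T)$, with degrees raised by $t$. All spaces in the cube are simply connected by Lemma \ref{fin}. So is their homotopy colimit over the contractible poset of proper subsets of $T$. By Whitehead's theorem we may take $j(T)=2t$ for $t<m$, and $j(T)=2t-1$ for $t\ge m$.

A partition of $S$ has at most $\lfloor s/m\rfloor$ blocks of size at least $m$. By Theorem \ref{BM}, the cube is $(s+1-\lfloor s/m\rfloor)$-cartesian. This number is $s+1$ if $s<m$, and is at least $m$ otherwise.

Finally, there are natural homotopy fibre sequences $\tC_R\to C_R\to(B\pi)^R$, and the cube of products $(B\pi)^R$ is homotopy cartesian for $s\ge2$. So the same estimate holds for the spaces $C_R$.
\end{proof}

Take $B\pi$ to be a point or a circle, and fix a map $X\to B\pi$ inducing an isomorphism of fundamental groups. It gives maps $g:C_S\to(B\pi)^S$. By Lemma \ref{fin} it has homotopy right inverses $\gamma_1,\dots,\gamma_n:B\pi\to X$ with disjoint images. Their products give maps $\iota:(B\pi)^S\to C_S$ for $S\subset[n]$. Both $g$ and $\iota$ commute with forgetting particles.

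\begin{prop}\label{key}
Let $K$ be a CW complex with $\dim K<m$. Every map $h:K\to C_n^\circ$ is homotopic in $C_n$ to $\iota gh$.
\end{prop}

\begin{proof}
Replace the diagram $C_S$, $S\subset[n]$, by a weakly equivalent diagram $E_S$, with $E_\emptyset$ a point, in which every map $E_S\to\lim_{R\subsetneq S}E_R$ is a fibration. The connectivity of its fibre $\Phi_S$ is given by Proposition \ref{cube}.

For $|S|<m$ we construct homotopies $C_S^\circ\times I\to E_S$ from the inclusion to $\iota g$, compatible with forgetting particles. If $|S|=1$, such a homotopy exists because $X^\circ$ is equivalent to a graph and the two maps agree on $\pi_1$. For larger $S$ we must lift the homotopies already chosen for the proper subsets, with prescribed ends. The obstructions lie in the groups
$$H^{q+1}(C_S^\circ\times I,\,C_S^\circ\times\partial I;\pi_q\Phi_S)\cong H^q(C_S^\circ;\pi_q\Phi_S).$$
These vanish for $q\le|S|$ by Proposition \ref{cube}, and for $q>|S|$ by Lemma \ref{dim}.

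Composing with $h$ and the forgetful maps gives compatible homotopies $K\times I\to E_S$ for $|S|<m$. We continue the induction for $|S|\ge m$ with the source $K$. The obstructions now lie in $H^q(K;\pi_q\Phi_S)$. These groups vanish for $q<m$ by Proposition \ref{cube}, and for $q\ge m$ because $\dim K<m$. The homotopy for $S=[n]$ proves the claim.
\end{proof}

\subsection*{Construction of the local rules}

As for graphs (see \cite{K2}), we sort configurations by the number $\alpha$ of occupied vertices. The configurations with a given $\alpha$ form a locally closed semialgebraic set $\Sigma_\alpha$. It has an open neighbourhood $W_\alpha$ that can be deformed into $\Sigma_\alpha$ within $C_n$.

The assignment of particles to vertices is locally constant on $\Sigma_\alpha$. Push each of these particles along a fixed edge, by a small fraction of the least distance between particles. This deforms $\Sigma_\alpha$ into $C_n^\circ$. Therefore {\it the conclusion of Proposition \ref{key} also holds for maps $h:K\to W_\alpha$.}

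If $\rho=0$ and $m=\infty$, it follows that $W_0,\dots,W_V$ are contractible in $C_n$. Then $\cat(C_n)\le V+1$, and $\tc(C_n)\le2V+1$ by (\ref{basic}).

In general we combine this covering with a covering by skeleta, in the spirit of \cite{D,OS,FGLO}. By Lemma \ref{dim}, there is a homotopy equivalence $(p_1,p_2):P\to C_n\times C_n$, where $P$ is a finite polyhedron of dimension at most $2n+2V$. Regard $(B\pi)^n$ as the group $(\R/\Z)^{\rho n}$. Deform the map $gp_1-gp_2$ to a piecewise linear map $\psi:P\to(B\pi)^n$ in general position. It has maximal rank on each simplex, so all its fibres have dimension at most $(2-\rho)n+2V$.

Number the open sets $p_1^{-1}W_\alpha\cap p_2^{-1}W_\beta$ as $O_j$, $0\le j<(V+1)^2$. Choose triangulations for which $\psi$ is simplicial and the closed star of each vertex $v$ of $P$ lies in some $O_{j(v)}$. For a simplex $\sigma$ of $P$ put
$$a(\sigma)=\dim\psi(\sigma),\qquad
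b(\sigma)=\Big\lfloor\frac{\dim\sigma-\dim\psi(\sigma)}{m}\Big\rfloor,\qquad
c(\sigma)=\max_{v\in\sigma}j(v).$$
None of these numbers increases when we pass to a face. Let $K_i$ be the full subcomplex of the barycentric subdivision spanned by the barycentres of the simplices with $a+b+c=i$. Let $U_i$ be the union of the open stars of these barycentres. Then $U_i$ deformation retracts to $K_i$. The sets $U_i$ cover $P$, and at most
\begin{equation}\label{count}
\rho n+\frac{(2-\rho)n+2V}{m}+(V+1)^2
\end{equation}
of them are nonempty.

A simplex of $K_i$ is a chain of simplices of $P$ along which each of $a,b,c$ is constant. Such a chain has at most $m$ members, so $\dim K_i<m$. Moreover, the simplex $\psi(\sigma)$ and the number $c(\sigma)$ are the same for all vertices of a component $K$ of $K_i$. Hence $\psi|K$ is null-homotopic, and $K$ lies in one of the sets $O_j$. On $K$ we therefore have
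$$p_1\simeq\iota gp_1\simeq\iota gp_2\simeq p_2.$$
Thus $p_1\simeq p_2$ on every $U_i$, and $\tc(C_n)$ is at most (\ref{count}). This proves Theorem \ref{upper}. \qed

\section{Proof of Theorem \ref{lower}}

If $m=\infty$, the assertion is empty for $\rho=0$ and follows from Theorem \ref{other}(b) for $\rho=1$. Let $m<\infty$. The group $H^1_c(\tX;\HH^{\otimes m})$ is a nonzero finitely generated $\Z[\pi]$-module. It has a simple quotient, which is a finite field. So it stays nonzero after tensoring with some prime field $\FF_p$. In this section all chains and cochains have coefficients in this field.

\subsection*{An essential cycle of $m$ particles}

Let $Q\subset M([m])$ be the subcomplex of connected graphs. By (\ref{piece}) and (\ref{duality}) there is a nonzero class $c\in H_m(Q)$. Neither $Q$ nor $c$ involves a triangulation. For any triangulation of $X$, statement (H$^\circ$) allows us to lift $c$ to the corresponding subcomplex of $M^\circ([m])$. The lift determines a class
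$$z\in H_m(\tC_m^\circ).$$
We show that $z$ survives in $X$, if necessary after adding a bounded number of stationary particles.

\begin{lemma}\label{detect}
There are $\ell\ge m$ and $\xi\in H^m(\tC_\ell)$, independent of the triangulation, with the following property. If particles $m+1,\dots,\ell$ are added at distinct vertices of $X$, then $\xi$ takes the value $1$ on the image of $z$. For $\rho=1$ one can take $\ell=m$.
\end{lemma}

\begin{proof}
Let $M'$ be the quotient of $M([\ell])$ by the graphs of rank at least $m$. Let $M''\subset M'$ be the subcomplex of graphs of rank $m-1$. It is a direct sum of pieces $M_\lambda$. For each $m$-element set $S\subset[\ell]$, put the class $c$ on $S$, using the order of the labels, and put the class of a point on every other label. This gives a nonzero class $c_S\in H_m(M'')$. These classes lie in different summands, so they are linearly independent.

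Adding the stationary particles defines a chain map $M^\circ([m])\to M([\ell])$, because they take part in no collisions. So the image of $z$ in $H_m(M')$ is the image of $c_{[m]}$. It suffices to show that this image is nonzero; then $\xi$ can be obtained from a linear functional on $H_m(M')$.

The kernel of $H_m(M'')\to H_m(M')$ is a quotient of $H_{m+1}(M'/M'')$. The complex $M'/M''$ is built from pieces $M_\lambda$ in which all blocks have size less than $m$. Consider a K\"unneth summand of $H_{m+1}(M_\lambda)$. By (H), each block $B$ either contributes the degree $|B|+1$, or is a singleton carrying $H_0(\tX)$. Call the blocks of the first kind active. A single active block would have size $m$, which is impossible. So there are at least two, and {\it the active blocks contain at most $m-1$ labels in total.}

Let $\rho=0$. The groups $H_*(A_k)$ are finite-dimensional, so $\dim H_{m+1}(M'/M'')=O(\ell^{m-1})$. There are $\binom{\ell}{m}$ independent classes $c_S$. For large $\ell$, one of them has nonzero image in $H_m(M')$. By permuting the labels, so does $c_{[m]}$.

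Let $\rho=1$ and $\ell=m$. Let $t_1,\dots,t_m$ be the generators of the deck group $\pi^m$, and put $\theta=\prod(t_i-1)$. In each summand above, some label $i$ is not active, and $t_i$ acts trivially on that summand. Hence a power of $\theta$ annihilates $H_{m+1}(M'/M'')$. On the other hand, each $t_i$ permutes the summands in (\ref{duality}) with infinite orbits when $k=m\ge2$. So $\theta$ is injective on $H_m(M'')=H_m(Q)$, and the kernel is zero.
\end{proof}

\subsection*{Moving many groups at once}

Several copies of the cycle $z$ may collide with each other. The next lemma removes these collisions.

\begin{lemma}\label{many}
Let $S=S_1\sqcup\dots\sqcup S_r$ and $s=|S|$. Then the map
$$H_s(\tC_S^\circ)\to H_s(\tC^\circ_{S_1}\times\dots\times\tC^\circ_{S_r})$$
is surjective.
\end{lemma}

\begin{proof}
The product is the complement of those $D_{ij}$ for which $i$ and $j$ lie in the same part. Its graph model $M^\times(S)$ is the quotient of $M^\circ(S)$ by the graphs having an edge between different parts. Form the total fibre $N^\times(S,S)$ as before. There is a commutative square of surjections
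$$\begin{array}{ccc}
N^\circ(S,S)&\longrightarrow&N^\times(S,S)\\
\downarrow&&\downarrow\\
M^\circ(S)&\longrightarrow&M^\times(S).
\end{array}$$
The kernel of the top map is built from the pieces of $N^\circ(S,S)$ whose partitions do not refine $\{S_i\}$. By (H$^\circ$), its homology lies in degree $s$ only. The kernel of the right map is built from the complexes $M^\times(S-U)$, $U\ne\emptyset$, with degrees lowered by $|U|$. By Lemma \ref{dim}, its homology lies in degrees at most $s-2$. So both maps are surjective on $H_s$. Hence the bottom map is too.
\end{proof}

\subsection*{Nonzero products}

Subdivide $X$ so that it has at least $\ell$ vertices. Put $S_i=\{(i-1)m+1,\dots,im\}$.

Let $\rho=0$, let $n$ be large, and put $r=\lfloor(n-\ell+m-1)/m\rfloor$. Reserve the last $\ell-m$ labels; they are greater than $rm+1$. For an $m$-element set $S\subset[rm+1]$, let $\xi_S\in H^m(C_n)$ be the pullback of $\xi$ under the map that keeps the labels in $S$ and the reserved labels.

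By Lemma \ref{many}, there is $w\in H_{rm}(C^\circ_{rm})$ mapping to $z\times\dots\times z$ in the product of the spaces $C^\circ_{S_i}$. There are at most $\ell$ other particles. We place them at distinct vertices and regard $w$ as a class in $C_n$. Define $w'$ in the same way from the shifted sets $S_i'=S_i+1$. By Lemma \ref{detect},
$$\langle\xi_{S_1}\cdots\xi_{S_r},w\rangle=\pm1,\qquad
\langle\xi_{S'_1}\cdots\xi_{S'_r},w'\rangle=\pm1.$$

Now evaluate the product of zero-divisors $\prod_{i=1}^r\bar\xi_{S_i}\bar\xi_{S'_i}$ on $w\times w'$. In a nonzero term, exactly $r$ of the $2r$ sets are assigned to the first factor. The product of their classes, restricted to $C^\circ_{rm}$, is pulled back from $C^\circ_R$, where $R$ is the part of $[rm]$ that they cover. By Lemma \ref{dim} we must have $R=[rm]$. So the $r$ sets form a partition of $[rm]$. The set containing $1$ is $S_1$. The set containing $m+1$ is then $S_2$, because $S_1'$ meets $S_1$. Continuing in this way, we see that exactly one term is nonzero. Lemma \ref{cup} gives
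$$\tc(C_n)>2r=2n/m-O(1).$$

Let $\rho=1$ and $r=\lfloor n/m\rfloor$. Now $\ell=m$, and we define $\xi_{S_i}\in H^m(\tC_n)$ as before. Lemmas \ref{detect} and \ref{many} show that $\xi_{S_1}\cdots\xi_{S_r}\ne0$. Put $Z=\tC_n\times(S^1)^n$. Let $f_1:Z\to C_n$ be given by the covering map on the first factor, and $f_2$ by $\iota$ on the second.

Suppose that $f_1\simeq f_2$ on a connected open set $U$. The map $gf_1$ is null-homotopic, and $g\iota$ is homotopic to the identity. So the projection $U\to(S^1)^n$ is null-homotopic. Then $f_2|U$ is null-homotopic, and so is $f_1|U$. Lifting the homotopy shows that $U\to\tC_n$ is null-homotopic too. Thus Lemma \ref{cup} applies to the classes $\xi_{S_i}$ together with the $n$ generators of $H^1((S^1)^n)$. It gives $\tc(C_n)>n+\lfloor n/m\rfloor$. This proves Theorem \ref{lower}. \qed

\section{Examples: the slopes $2/3$ and $0$}\label{examples}

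\begin{prop}
Let $X$ be the real projective plane with a disc glued along a projective line. Then $m(X)=3$, and $\tc(C_n(X))=2n/3+O(1)$.
\end{prop}

\begin{proof}
The workspace $X$ is simply connected. It consists of the circle $L$ and two open discs. Three sheets $f_1,f_2,f_3$ meet along $L$. Going around $L$ interchanges $f_1$ and $f_2$, and so it interchanges the basis elements $f_1-f_3$ and $f_2-f_3$ of the stalk of $\HH$. Hence it permutes the $2^k$ basis elements of the stalk of $\HH^{\otimes k}$ in pairs, and $H^1(L;\HH^{\otimes k})$ is free of rank $2^{k-1}$. For $k\ge2$, Lemma \ref{H2} and the exact sequence of $(X,L)$ give
$$0\to H^1(X;\HH^{\otimes k})\to\Z^{2^{k-1}}\to\Z^2\to0.$$
The first group is zero for $k=2$ and nonzero for $k=3$.
\end{proof}

\begin{prop}
Let $X$ be the $2$-skeleton of a simplex with $V\ge6$ vertices. Then $m(X)=\infty$, and $\tc(C_n(X))\le2V+1$ for all $n$.
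\end{prop}

\begin{proof}
Fix $k\ge2$ and an edge $e=vu$. The triangles containing $e$ are indexed by the set $\Lambda$ of the other vertices, and $|\Lambda|\ge4$. The group $\HH_e\subset\Z^\Lambda$ is generated by the differences $a-b$. Let $\varepsilon:\HH_e^{\otimes k}\to\Z^\Lambda$ be the restriction to the triangles.

Call a product $(a_1-b_1)\otimes\dots\otimes(a_k-b_k)$ {\it free} if no element belongs to all the pairs $\{a_i,b_i\}$. A free product, regarded as a cochain supported on $e$, is a coboundary. Indeed, $\HH_v$ is the cycle group of the link of $v$, which is a complete graph. The cycles $(u,a_i,b_i)$ in it have only the vertex $u$ in common. So their tensor product has the required coboundary, up to sign.

We claim that the free products generate $\ker\varepsilon$. They clearly lie in it. For $o\in\Lambda$, consider the products $(o-a_1)\otimes\dots\otimes(o-a_k)$, where $a_1\dots a_k$ is a nonconstant word in $\Lambda-o$. If two such words differ in one letter, then the products differ by a free product. Since $|\Lambda-o|\ge3$, any two nonconstant words are connected by such steps. So modulo free products they all give one class $x_o$, and $\varepsilon(x_o)$ is the basis vector $o$. For a constant word, choose $b\ne o,a$ and write
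$$(o-a)^{\otimes k}=(o-b)\otimes(o-a)^{\otimes(k-1)}+(b-a)\otimes(o-a)^{\otimes(k-1)}\equiv x_o+(-1)^kx_a.$$
Thus the quotient by the free products is generated by the classes $x_o$. Hence $\varepsilon$ is injective on it, which proves the claim.

Now let $y$ be a $1$-cocycle of (\ref{cochains}). A triangle $f$ with a vertex $v$ gives an edge of the link of $v$. Choose two $3$-cycles $\alpha,\beta$ in this link whose only common edge is that one. Then $\alpha\otimes\beta^{\otimes(k-1)}$ restricts to a generator on $f$, and to zero on all other triangles. The restriction of $y$ to $f$ is an ordinary integral $1$-cocycle on a triangle, so it is a coboundary there. Subtracting coboundaries of the elements just constructed, we may assume that $y_e\in\ker\varepsilon$ for every edge $e$. Then $y$ is a combination of free products, so it is a coboundary.
\end{proof}

The $2$-skeleton of the $3$-simplex is a sphere and has slope $2$. The $2$-skeleton of the $4$-simplex embeds in $\R^3$, so it has slope $1$ by the next section. This supplies all the examples in Theorem \ref{general1}.

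\section{Workspaces in the 3-dimensional space}\label{space}

{\bf Proof of Theorem \ref{general2}.} By Theorem \ref{other} we may assume that $X$ is branched.

Let $\pi$ be trivial or infinite cyclic. By Theorems \ref{upper} and \ref{lower}, it suffices to show that $m=2$. The space $X^\circ$ contains a product $\Upsilon\times[-1,1]$, where $\Upsilon$ is the cone on three points. Since $C_2(\Upsilon)$ is connected, there is a loop $(\beta_1,\beta_2):S^1\to C_2(\Upsilon)$ with $\beta_1(-x)=\beta_2(x)$. Regard $S^2$ as the suspension of $S^1$, and define $h:S^2\to C_2^\circ$ by
$$h(x,t)=\Big(\big((1-|t|)\beta_1(x),\,t\big),\ \big((1-|t|)\beta_2(x),\,-t\big)\Big).$$
The antipodal map corresponds to the exchange of the two particles. Compose $h$ with the map $(y_1,y_2)\mapsto(y_1-y_2)/|y_1-y_2|$ given by the embedding in $\R^3$. We obtain an odd map $S^2\to S^2$, which is essential by Borsuk's theorem. If $m>2$, then Proposition \ref{key} would make $h$ null-homotopic in $C_2$. Hence $m=2$.

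Now let $\pi$ be neither trivial nor infinite cyclic. The fundamental group of a connected open subset of $S^3$ is torsion free \cite{P}. Applying this to the interior of a regular neighbourhood of $X$, we see that $\pi$ is torsion free. If $H_1(X;{\mathbf Q})$ were zero, the boundary of this neighbourhood would consist of spheres, by duality. Then $\pi$ would embed in $\pi_1(S^3)$ by van Kampen's theorem, which is impossible. So there is an epimorphism $\pi\to\Z$, and its kernel is nontrivial. Take $a$ outside the kernel and $b\ne1$ inside it. Then Theorem \ref{other}(c) applies. \qed

\medskip

{\bf Remark.} Two cases are not settled here. For the fundamental groups not covered above, such as nontrivial finite groups, we know only that a branched workspace satisfies $n+1\le\tc(C_n(X))\le2n+2V+1$.

Complexes with local cut points also behave differently. Let $X$ be the plane with a vertical ray attached at the origin. Suppose that no particle is at the origin. Treat the particles of the plane in the order of their labels: translate the planar configuration until the given particle reaches the origin, and then push it up the ray together with the particles already there. This contracts the configurations avoiding the origin within $C_n(X)$. The remaining configurations can be deformed into these. As in the proof of Theorem \ref{upper}, we get $\tc(C_n(X))\le3$ for all $n$, in place of $2n-2$ for the plane itself.

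\medskip

{\bf Conjecture.} {\it For every simply connected branched workspace, $m(X)\in\{2,3,\infty\}$.}

The four slopes in Theorem \ref{general1} would then be the only ones, and it would be enough to check $k=2,3$ in Corollary \ref{dichotomy}.

\end{document}
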